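\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
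\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Elliptic surfaces and large class groups via descent on a single fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gillibert and Levin proved that an elliptic curve of large rank over $k(t)$ yields infinitely many extensions of degree $p^2-1$ of the number field $k$ whose class group has large $p$-rank. We give a short elementary proof of their theorem, in which one specializes first and then performs a textbook descent on the fiber. The two steps are linked by a B\'ezout identity in $k[t]$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

The theorem discussed in this note is motivated by a well-known conjecture on ideal class groups. We write $\Cl(F)$ for the class group of a number field $F$, and $\OO_F$ for its ring of integers. All dimensions are over $\F_p$.

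\begin{conjecture}
For a fixed number field $k$, prime $p$ and integer $d>1$, there are extensions $L/k$ of degree $d$ for which $\dim\Cl(L)[p]$ is arbitrarily large.
\end{conjecture}

The case $p\mid d$ is classical \cite{RZ}. For $d$ prime to $p$, one looks for infinite families with as large a $p$-rank as possible. For cubic fields and $p=2$, Nakano \cite{Nakano} reached rank $6$, Kulkarni \cite{Kulkarni} rank $8$, and Gillibert and Levin \cite{GL19} rank $11$. The last result comes from a general theorem in degree $p^2-1$, which is our subject.

The proof in \cite{GL19}, the only one known to us, takes place on the curve $C\to\PP^1$ of nonzero $p$-torsion points of an elliptic surface. A descent in \'etale cohomology, imported from \cite{GL22}, produces $\mu_p$-torsors on $C$. Their specializations are controlled by the Chevalley--Weil theorem at almost all primes, and by flat cohomology and a form of Krasner's lemma at the others. Hilbert's irreducibility theorem keeps them independent.

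Of these tools we retain only the last, and the curve $C$ does not appear. We specialize points instead of torsors. The only local property we need of a point is that it have nonsingular reduction, and a B\'ezout identity carries this property from the surface to its fibers.

\subsection{The main result}

Let $k$ be a number field and $E$ an elliptic curve over $k(t)$. For a closed point $v\in\PP^1_k$ with residue field $k_v$, let $\Phi_v$ be the component group of the N\'eron model of $E$ at $v$, and let $c_v=\#\Phi_v(k_v)$. As in \cite{GL19}, we say that $E$ has \emph{no prime of universal bad reduction} if, for each prime $\pp$ of $k$, the fiber above some point of $\PP^1(k)$ is an elliptic curve with good reduction at $\pp$.

\begin{theorem}
\label{thm:main}
Suppose that $E$ has no prime of universal bad reduction, and let $p$ be a prime for which $E[p]$ is an irreducible Galois module over $\overline{k}(t)$. Then infinitely many extensions $L/k$ of degree $p^2-1$ satisfy
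\begin{equation}
\label{eq:main}
\dim\Cl(L)[p]-\dim\Cl(k)[p]\geq \rk E(k(t))-\sum_{v\in\Aff^1_k}\dim\Phi_v(k_v)[p]-\rk\OO_L^\times+\rk\OO_k^\times .
\end{equation}
\end{theorem}

The group $\Phi_v(k_v)$ is either cyclic or isomorphic to $(\Z/2\Z)^2$, and the second case is the one called type $\mathrm{I}_{2n}^*$ in \cite{GL19}; see \cite[IV, Table~4.1]{Sil2}. Therefore
$$
\sum_{v\in\PP^1_k}\dim\Phi_v(k_v)[p]=
\begin{cases}
\#\{v:\ p\mid c_v\} & \text{if } p\geq 3,\\
\#\{v:\ 2\mid c_v\}+\#\{v \text{ of type } \mathrm{I}_{2n}^*\} & \text{if } p=2.
\end{cases}
$$
Thus Theorem~\ref{thm:main} contains both parts of \cite[Theorem~1.2]{GL19}. It is slightly stronger, because the fiber at infinity is not counted in \eqref{eq:main}.

\begin{remark}
\label{rmq:transitive}
In \cite{GL19}, irreducibility of $E[p]$ is treated as equivalent to transitivity of the Galois action on $E[p]\setminus\{0\}$ over $\overline{k}(t)$. Transitivity is what the proof there uses, and it is the hypothesis of \cite[Theorem~1.1]{GL22}. Under that hypothesis our proof is complete at the end of \S\ref{sec:proof}. Irreducibility is in fact weaker: for $y^2=x^3+t$ and $p=5$, the Galois group acts irreducibly through a group of order $6$. The sole purpose of \S\ref{sec:intransitive} is to cover these additional cases, so that the theorem is proved as stated.
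\end{remark}

\subsection{Example: cubic fields}

When $p=2$, the fields $L$ are generated by a root $\theta$ of the Weierstrass cubic of a fiber, and the descent below is the familiar map $(x,y)\mapsto x-\theta$. Gillibert and Levin \cite[\S2.4]{GL19} exhibit a curve of rank at least $12$ over $\Q(t)$ which satisfies the hypotheses, has $c_v=1$ for all $v$, and has a rational fiber of negative discriminant. Place that fiber at $t=\infty$. Our parameters run through an arithmetic progression, so all but finitely many of them give fields of unit rank $1$. This recovers their infinitely many cubic fields with $\dim\Cl(L)[2]\geq 11$. Our method says nothing about $\Pic(C)$, which is the subject of other results in \cite{GL19}.

\subsection{Earlier work}

We take from \cite{GL19} the fields $L$, the idea of discarding sections according to their components, and the choice of a parameter close to fibers of good reduction. The count of ideal classes by Kummer theory is used in the same way in \cite{GL12,BG}.

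Proposition~\ref{prop:descent} is a statement of a classical kind. For $p=2$ it is a variant of the bound of Brumer and Kramer \cite[Proposition~7.1]{BK}; see also \cite{Schaefer}. For odd $p$, the descent map, its injectivity and the role of Tamagawa numbers are studied in \cite{DSS,SS}, and related bounds for full division fields appear in \cite{SY,Dainobu}. We prove what we need directly. Our use of Hilbert's theorem is N\'eron's specialization argument \cite[\S11.1]{SerreMW}. The new step is Lemma~\ref{lem:bezout}, which reduces the theorem to these classical arguments.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs}

\subsection{Descent on a single fiber}
\label{sec:descent}

We write $G_F$ for the absolute Galois group of a field $F$. If $F$ is a number field, with group of roots of unity $\mu(F)$, we put
$$
\Sel(F)=\{z\in F^\times:\ p\mid w(z)\text{ for all finite places } w\}\big/\mu(F)F^{\times p}.
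$$
Sending $z$ to the class of the ideal whose $p$-th power is $(z)$ maps $\Sel(F)$ onto $\Cl(F)[p]$, with kernel $\OO_F^\times/\mu(F)\OO_F^{\times p}$. Hence
\begin{equation}
\label{eq:sel}
\dim\Sel(F)=\dim\Cl(F)[p]+\rk\OO_F^\times .
\end{equation}
If $[F':F]$ is prime to $p$, then $\Sel(F)\to\Sel(F')$ is injective, as one sees by taking norms.

\begin{definition}
\label{dfn:nonsingular}
Let $A$ be an elliptic curve over $k$. A class $\alpha\in A(k)/pA(k)$ is \emph{nonsingular} at a prime $\pp$ if, on some $\pp$-integral Weierstrass equation of $A$, some point of $\alpha$ has nonsingular reduction modulo $\pp$.
\end{definition}

Both the equation and the point may depend on $\pp$. At a prime of good reduction, every class is nonsingular.

\begin{proposition}
\label{prop:descent}
Let $A$ be an elliptic curve over $k$ such that $A[p]$ is an irreducible $G_k$-module. Let $L/k$ be an extension of degree prime to $p$ such that $A(L)$ contains a point $T$ of order $p$. If the elements of a subgroup $V\subset A(k)/pA(k)$ are nonsingular at every prime, then
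$$
\dim\Sel(L)\geq\dim\Sel(k)+\dim V.
$$
\end{proposition}

\begin{proof}
Since $\Sel(k)\subset\Sel(k(T))\subset\Sel(L)$, we may assume that $L=k(T)$. We shall embed $V$ in $\Sel(L)/\Sel(k)$.

\smallskip
\emph{Step 1: the descent map.} Recall the construction of the Weil pairing $e$ \cite[III.8]{Sil1}. There are functions $f,g\in L(A)$ with $\operatorname{div}f=p(T)-p(O)$ and $f\circ[p]=g^p$, and translation by $U\in A[p]$ multiplies $g$ by $e(U,T)$. Given a field $F\supset L$ and a point $P\in A(F)$, choose $Q$ with $pQ=P$, and let
$$
\delta(P)\in H^1(G_F,\mu_p)=F^\times/F^{\times p}
$$
be the class of $\sigma\mapsto e(\sigma Q-Q,T)$. The map $\delta$ is a homomorphism, compatible with extension of $F$. If $P\neq O,T$, the cocycle equals $\sigma(g(Q))/g(Q)$, so $\delta(P)$ is the class of $g(Q)^p=f(P)$.

\smallskip
\emph{Step 2: $\delta$ sends $V$ to $\Sel(L)$.} Let $\alpha\in V$, and let $w$ be a place of $L$ above a prime $\pp$, which may divide $p$. Choose an equation and a point $P\in\alpha$ as in Definition~\ref{dfn:nonsingular}. Let $F$ be the completion of the maximal unramified extension of $L_w$; it has the same value group as $L_w$. The points of $A(F)$ with nonsingular reduction form a group $A_0(F)$, which reduction maps homomorphically onto the infinite group of nonsingular points of the reduced cubic. (This is \cite[VII.2.1]{Sil1}, whose proof applies to any integral equation.)

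The only pole of $f$ is $O$, so we can write $f=\lambda\,(u_0(x)+u_1(x)y)$, where $\lambda\in L^\times$ and the polynomials $u_0,u_1$ are $w$-integral and not both zero modulo $w$. The reduced cubic is irreducible and has degree $2$ in $y$, so the reduction of $u_0+u_1y$ has finitely many zeros on it. Hence $w(f(R))=w(\lambda)$ for every $R\in A_0(F)$ whose reduction avoids a certain finite set. Choose $R$ such that both $R$ and $P+R$ have this property. Over $F$, the class $\delta(P)$ is then represented by the unit $f(P+R)/f(R)$. So the valuation of $\delta(\alpha)$ at $w$ is divisible by $p$.

\smallskip
\emph{Step 3: $V\to\Sel(L)/\Sel(k)$ is injective.} Let $P=pQ\in A(k)$, and suppose that $\delta(P)$ is the class of $\zeta c$, with $\zeta\in\mu(L)$ and $c\in k^\times$. To show that $P\in pA(k)$, we must show that the cocycle $\xi(\sigma)=\sigma Q-Q$ is trivial in $H^1(G_k,A[p])$. Consider the fields
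$$
F_0=k(A[p])\supset L(\mu_p),\qquad F_1=F_0(\zeta^{1/p}),\qquad F_2=F_1(c^{1/p}).
$$
They are Galois over $k$, and $[F_{i+1}:F_i]\leq p$. On $G_{F_0}$, the map $\xi$ is a homomorphism satisfying $\xi(\gamma\sigma\gamma^{-1})=\gamma\xi(\sigma)$ for $\gamma\in G_k$. So each $B_i=\xi(G_{F_i})$ is a submodule of $A[p]$, and has order $1$ or $p^2$. As $[B_i:B_{i+1}]\leq p$, we get $B_0=B_1=B_2$. But $\delta(P)$ is trivial over $F_2$, which means that $e(B_2,T)=1$. Hence $B_0=B_2=0$, and $\xi$ is a cocycle of $\Gamma=\Gal(F_0/k)\subset\GL_2(\F_p)$.

It remains to recall why $H^1(\Gamma,A[p])=0$. An irreducible subgroup of $\GL_2(\F_p)$ either has order prime to $p$ or contains $\SL_2(\F_p)$ \cite[Proposition~15]{Serre72}. In both cases $\Gamma$ has a normal subgroup $H\neq1$ of order prime to $p$: take $\Gamma$ in the first case, and $\{\pm1\}$ in the second, or the subgroup of order $3$ if $p=2$. Then $H^1(H,A[p])=0$, and $A[p]^H=0$ by irreducibility. The inflation-restriction sequence gives the result.
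\end{proof}

\subsection{A B\'ezout identity}
\label{sec:bezout}

Let $M=E(k(t))$, which is finitely generated by the Lang--N\'eron theorem. Since $k[t]$ is principal, $E$ has an equation
$$
W:=Y^2Z-X^3-a(t)XZ^2-b(t)Z^3=0,\qquad a,b\in k[t],
$$
which is minimal at every $v\in\Aff^1_k$. Let $\Delta$ be its discriminant. For $\tau\in k$ with $\Delta(\tau)\neq0$, setting $t=\tau$ gives an elliptic curve $E_\tau$ and a homomorphism $M\to E_\tau(k)$, written $P\mapsto P(\tau)$.

Let $M_v\subset M$ be the subgroup of points with nonsingular reduction at $v\in\Aff^1_k$, and put
$$
V=\bigcap_{v\in\Aff^1_k}(M_v+pM)/pM\ \subset\ M/pM .
$$
The group $M/M_v$ embeds in the finite group $\Phi_v(k_v)$ \cite[IV.9.2]{Sil2}. It follows that $\dim M/(M_v+pM)=\dim(M/M_v)[p]\leq\dim\Phi_v(k_v)[p]$, and so
\begin{equation}
\label{eq:dimV}
\dim V\geq\rk M-\sum_{v\in\Aff^1_k}\dim\Phi_v(k_v)[p].
\end{equation}

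\begin{lemma}
\label{lem:bezout}
Suppose that $E$ has no prime of universal bad reduction. Then there exist $\tau_0\in k$ and an integer $N\geq1$ such that, for all $\tau\in\tau_0+N\Z$ with $\Delta(\tau)\neq0$, every element of $V$ specializes to a class in $E_\tau(k)/pE_\tau(k)$ which is nonsingular at every prime.
\end{lemma}

\begin{proof}
Write each $P\in M$ as $(X:Y:Z)$ with coprime $X,Y,Z\in k[t]$, and let $\nabla(P)\in k[t]^3$ be the gradient of $W$ at this triple. Then $P\in M_v$ if and only if $\nabla(P)$ is nonzero modulo $v$. A class $\alpha\in V$ meets every $M_v$, so the entries of the vectors $\nabla(P)$, for $P\in\alpha$, generate the unit ideal of $k[t]$. In other words, there is an identity
\begin{equation}
\label{eq:bezout}
h_1\cdot\nabla(P_1)+\dots+h_m\cdot\nabla(P_m)=1,\qquad P_i\in\alpha,\quad h_i\in k[t]^3 .
\end{equation}
Fix one such identity for each of the finitely many $\alpha\in V$. Choose a finite set $S$ of primes of $k$ such that $a$, $b$, the entries of the $h_i$ and the coordinates of the $P_i$ all have coefficients in the ring $\OO_{k,S}$ of $S$-integers.

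Let $\pp\notin S$, and let $\tau\in\OO_{k,S}$ with $\Delta(\tau)\neq 0$. Setting $t=\tau$ in \eqref{eq:bezout}, we see that some $\nabla(P_i)(\tau)$ is nonzero modulo $\pp$. For this $i$, the coordinates of $P_i(\tau)$ are not all zero modulo $\pp$, and they define a nonsingular point of the reduced cubic. So the specialization of $\alpha$ is nonsingular at $\pp$.

Now let $\pp\in S$, and choose $\tau_\pp\in\PP^1(k)$ whose fiber has good reduction at $\pp$. Take a Weierstrass equation for $E$ which is regular and smooth at $\tau_\pp$. After a change of variables over $k$, its value at $\tau_\pp$ is $\pp$-integral with unit discriminant. This is a $\pp$-adically open condition on the parameter. So there is a nonempty open set $U_\pp\subset k_\pp$ such that $E_\tau$ has good reduction at $\pp$ for all $\tau\in k\cap U_\pp$.

By strong approximation, some $\tau_0\in\OO_{k,S}$ lies in $U_\pp$ for all $\pp\in S$. If $N$ is sufficiently divisible, the same is true of every element of $\tau_0+N\Z$.
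\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Choose a nonzero point of $E[p]$ whose degree $d$ over $k(t)$ divides $p^2-1$. If the Galois action on $E[p]\setminus\{0\}$ is transitive, any point will do, and $d=p^2-1$. Otherwise, use Lemma~\ref{lem:orbit} below.

Let $k'/k$ be any finite extension. As $M$ is finitely generated, there is a finite Galois extension $\Omega/k(t)$ which contains $k'$ and the coordinates of all points $Q$ with $pQ\in M$. Hilbert's irreducibility theorem \cite[Chapter~9]{Lang} states that a polynomial which is irreducible over $k(u)$ remains irreducible over $k$ for infinitely many values $u\in\Z$. We apply it to the minimal polynomial of a generator of $\Omega$, with $t=\tau_0+Nu$ and $\tau_0,N$ as in Lemma~\ref{lem:bezout}. We obtain $\tau\in\tau_0+N\Z$ such that $\Delta(\tau)\neq0$ and the place $t=\tau$ is inert in $\Omega$.

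The residue field $\Omega_\tau$ of $\Omega$ at this place is Galois over $k$, with $\Gal(\Omega_\tau/k)=\Gal(\Omega/k(t))$. The reduction map $E(\Omega)\to E_\tau(\Omega_\tau)$ is an equivariant homomorphism, and it is injective on $E[p]$ \cite[VII.3.1]{Sil1}. For each $P\in M$, it therefore induces an equivariant bijection
$$
[p]^{-1}(P)\longrightarrow[p]^{-1}(P(\tau)).
$$
Comparing fixed points, we see that $M/pM\to E_\tau(k)/pE_\tau(k)$ is injective. Taking $P=O$, we see that $E_\tau[p]$ is irreducible over $k$, that it contains a point $T\neq O$ of degree $d$, and that $E_\tau(k')[p]\simeq E(k'(t))[p]=0$.

Let $L$ be any field of degree $p^2-1$ over $k$ which contains $k(T)$. By Lemma~\ref{lem:bezout}, we may apply Proposition~\ref{prop:descent} to $E_\tau$ and the image of $V$. This gives $\dim\Sel(L)\geq\dim\Sel(k)+\dim V$, which implies \eqref{eq:main} by \eqref{eq:sel} and \eqref{eq:dimV}.

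Finally, $L$ has no $k$-embedding into $k'$, because $E_\tau(k')[p]=0$. Since $k'$ can be chosen to contain any finite list of fields, we obtain infinitely many $L$. \qed

\subsection{The intransitive case}
\label{sec:intransitive}

The following lemma is needed only for the additional cases described in Remark~\ref{rmq:transitive}.

\begin{lemma}
\label{lem:orbit}
If $E[p]$ is irreducible over $\overline{k}(t)$, then it contains a nonzero point whose degree over $k(t)$ divides $p^2-1$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\GL_2(\F_p)$ be the image of $G_{k(t)}$. The image $G\subset\SL_2(\F_p)$ of $G_{\overline{k}(t)}$ is a normal subgroup of $\Gamma$. If $p=2$, or if $\Gamma\supset\SL_2(\F_p)$, then $\Gamma$ is transitive on nonzero points. So we may assume that $p$ is odd and does not divide $\#\Gamma$.

The stabilizer of a line acts on that line through $\F_p^\times$. It therefore suffices to find a $\Gamma$-orbit in $\PP^1(\F_p)$ whose size divides $p+1$. By the classification of subgroups of $\GL_2(\F_p)$ of order prime to $p$ \cite[\S2.6]{Serre72}, there are three cases.

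\smallskip
1) \emph{$\Gamma$ normalizes a split Cartan subgroup.} Then there is an orbit of size $1$ or $2$.

\smallskip
2) \emph{$\Gamma$ normalizes a nonsplit Cartan subgroup.} Its intersection with this subgroup has index at most $2$ in $\Gamma$, and the orbits of the intersection all have the same size $m$, which divides $p+1$. Either some $\Gamma$-orbit has size $m$, or all have size $2m$, in which case $2m$ divides $p+1$.

\smallskip
3) \emph{The image of $\Gamma$ in $\PGL_2(\F_p)$ is $\mathfrak{A}_4$, $\mathfrak{S}_4$ or $\mathfrak{A}_5$.} Then $p\geq5$. The image of $G$ is a nontrivial normal subgroup of this group, so $G$ is not cyclic. Hence $j(E)$ is not constant, since on a twist of a curve $E_0/\overline{k}$ the group $G_{\overline{k}(t)}$ acts through the cyclic group $\Aut(E_0)$. So $E$ defines a nonconstant map from $\PP^1_{\overline{k}}$ to the modular curve $X(p)/G$, which must have genus $0$. The corresponding subgroup of $\PSL_2(\Z)$ has level $p$ and index divisible by $p$. By the list of congruence subgroups of genus $0$ \cite{CP}, those of prime level $p>11$ have $p=13$ and index $14$, $28$ or $42$. Thus $p\in\{5,7,11\}$.

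The image of $\Gamma$ contains $\mathfrak{A}_4$. The stabilizer in $\mathfrak{A}_4$ of a point of $\PP^1(\F_p)$ embeds in $\F_p^\times$, so it has order at most $3$, and at most $2$ if $p=11$. Hence every $\Gamma$-orbit has at least $(p+1)/2$ elements. There is then either one orbit, or two orbits of size $(p+1)/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
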